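\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}{Open Problem}

\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\Rake}{\textnormal{\textsc{Rake}}}
\newcommand{\Compress}{\textnormal{\textsc{Compress}}}
\renewcommand{\subparagraph}[1]{\par\medskip\noindent\textbf{#1}}

\title{A Short Proof of the $O(\log^* n)$ Node-Averaged Bound\\
for Locally Checkable Problems on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

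\begin{document}
\maketitle

\begin{abstract}
On bounded-degree trees, many locally checkable labeling (LCL) problems, among them $3$-coloring, need $\Theta(\log n)$ rounds until the last node has an output. Balliu, Brandt, Kuhn, Olivetti, and Schmid (DISC 2023) showed that a typical node can stop much earlier: worst-case complexity $O(\log n)$ always implies deterministic \emph{node-averaged} complexity $O(\log^* n)$. Their proof combines the classification machinery of Chang and Pettie with a delicate analysis of a modified tree decomposition.

We give a short proof of this theorem whose only external ingredient is Linial's coloring algorithm. The classification machinery is replaced by a pigeonhole argument on trees of constant size. The algorithm fixes a label at regular intervals along heavy paths, and it is analyzed by walking from a root to a random node. The same argument gives the known $O(1)$ bound on the randomized node-averaged complexity.
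\end{abstract}

\section{Introduction}

A locally checkable labeling (LCL) problem, in the sense of Naor and Stockmeyer~\cite{NS95}, asks for a labeling of a bounded-degree graph that uses finitely many labels and can be verified in constant-radius neighborhoods. In the \LOCAL{} model, the cost of solving such a problem is usually taken to be the round in which the last node stops. This can be misleading when only a few nodes are slow. The \emph{node-averaged} complexity is instead the mean of the stopping times of all nodes. This paper is about the relation between the two measures on bounded-degree trees. We first recall what is known.

\subparagraph{Earlier work on node-averaged complexity.}
Feuilloley~\cite{Feu17} showed that averaging does not help deterministic algorithms for LCLs on paths and cycles. In particular, $3$-coloring needs $\Omega(\log^* n)$ rounds on average. Bounds for coloring, independent sets, and related problems on larger graph classes were given in~\cite{BT19,BGKO23}. General LCLs on trees were first treated by Balliu, Brandt, Kuhn, Olivetti, and Schmid~\cite{BBKOS23}, whose main result is Theorem~\ref{thm:main} below. Their later description of the full node-averaged landscape~\cite{BBKOS24} builds on the same algorithm. We are not aware of another proof of the theorem.

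\subparagraph{Worst-case complexity on trees.}
The deterministic worst-case complexities of LCLs on bounded-degree trees are $O(1)$, $\Theta(\log^* n)$, $\Theta(\log n)$, and $\Theta(n^{1/k})$ for integers $k\ge1$~\cite{CKP19,CP19,Cha20,GRB22}. The part that matters here is the gap between $O(\log n)$ and $n^{\Omega(1)}$, due to Chang and Pettie~\cite{CP19}. They turn a fast algorithm into a rule for labeling long paths, by means of equivalence classes of trees, a pumping lemma, and a hierarchy of test trees. This approach was streamlined using \emph{label-sets} in~\cite{BCMOS21} and extended to unbounded degrees in~\cite{Sch26}. A recent short argument for quantum algorithms~\cite{DL26} uses the gap theorem as its last step. For regular trees without inputs, the class $O(\log n)$ is also characterized by Bernshteyn's $\ell$-full sets; see~\cite{BCGGRV22}.

\subsection{Our Contributions}

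We give a new proof of the main theorem of~\cite{BBKOS23}. It covers LCLs with input labels and with any constant checking radius.

\begin{theorem}[\cite{BBKOS23}]\label{thm:main}
If an LCL problem has deterministic worst-case complexity $O(\log n)$ on bounded-degree trees, then its deterministic node-averaged complexity on these trees is $O(\log^* n)$.
\end{theorem}

The proof starts from the given algorithm and uses no result of~\cite{BBKOS23,CP19,Cha20,BCMOS21}. The resulting algorithm still has worst-case complexity $O(\log n)$. It spends $O(\log^* n)$ rounds only on a coloring that schedules its operations. Scheduling them with coins instead gives the randomized result of~\cite{BBKOS23} in a few more lines.

\begin{theorem}[\cite{BBKOS23}]\label{thm:rand}
Under the hypothesis of Theorem~\ref{thm:main}, the randomized node-averaged complexity is $O(1)$.
\end{theorem}

\subsection{High-level Ideas and Challenges}

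\subparagraph{The common framework.}
As in~\cite{CP19,BCMOS21}, we take the tree apart by rake-and-compress~\cite{MR85}. A removed leaf tells its parent which labels it can accept on their common edge, and then waits for the parent's choice. A long path is \emph{cut} by fixing the label of its middle edge, which makes the two sides independent. The challenge is that a balanced tree has no long paths, so every node ends up waiting for the root. The remedy, due to~\cite{BBKOS23}, is to also cut paths of already removed nodes that lead to large subtrees. We also take from~\cite{BBKOS23} the slack at the ends of compress paths, the initial distance coloring, and the idea of counting shallow and deep nodes separately. The following two steps are different.

\subparagraph{Cutting paths without pumping.}
As in~\cite{CP19}, the label of a cut edge comes from running the given algorithm on an imaginary tree. In the spirit of the speedup in~\cite{CKP19}, we run it only with one constant size parameter $N$. A path of constant length is then longer than its view, so nothing has to be pumped. We measure a label-set by the size of a tree that forces the algorithm to use it. As there are only finitely many label-sets, these sizes have a large gap. The sets below the gap are closed under both raking and cutting.

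\subparagraph{Cutting along heavy paths.}
In~\cite{BBKOS23}, each remaining node repeatedly tries to promote a descendant of maximum \emph{quality}. Qualities change over time and promotions can block each other, which leads to a long induction over weighted layer sums. We instead let each node choose a heavy child~\cite{ST83} once, by plain subtree size, and we cut heavy paths periodically. These cuts never conflict. The walk from a root to a uniformly random descendant stops or follows a heavy edge with constant probability at each step. It is therefore exponentially unlikely to go far without crossing a cut edge. This observation replaces the whole analysis of qualities.

\section{Road Map}

\subparagraph{Preliminaries.} Section~\ref{sec:prelim} fixes the model and the form in which LCLs are given. The standard reduction to this form is proved in Appendix~\ref{app:forms}.

\subparagraph{Good label-sets.} Section~\ref{sec:good} extracts from a fast algorithm the three properties that we need.

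\subparagraph{The algorithms.} Section~\ref{sec:algo} proves Theorem~\ref{thm:main}, and Section~\ref{sec:rand} proves Theorem~\ref{thm:rand}. Section~\ref{sec:open} closes with an open question.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{The model.}
All trees have maximum degree at most a constant $\Delta\ge2$. Every half-edge has a port number and an input label from a finite set. The $n\ge2$ nodes know $n$ and have distinct IDs from $[n^c]=\{1,\dots,n^c\}$, for a constant $c\ge1$. They exchange messages in synchronous rounds. In a $t$-round deterministic algorithm, the output of a node is a function of $n$ and of its \emph{view}, which consists of the nodes within distance $t$ together with their IDs and half-edges.

\subparagraph{Node-averaged complexity.}
Let $T_v$ be the round in which node $v$ produces its output and terminates. From then on it sends no messages. The node-averaged complexity of an algorithm is the maximum of $\frac1n\sum_v\mathbb{E}[T_v]$ over all $n$-node instances.

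\subparagraph{LCLs in edge form.}
Each node writes an output from a finite alphabet on each of its half-edges. The \emph{label} of an edge is the pair of outputs on its two halves. An LCL is in \emph{edge form} if the constraint of each node depends only on its own inputs and on the labels of its edges. By Lemma~\ref{lem:form}, it suffices to consider such problems. For an oriented edge we write the output of the tail first, so that its label is an element of the set $\Sigma$ of ordered pairs of outputs.

\subparagraph{Distance colorings.}
Linial~\cite{Lin92} showed that a graph of maximum degree $D$ can be properly colored with $O(D^2)$ colors in $O(\log^* n)$ deterministic rounds. Applied to the $k$-th power of the tree, for a constant $k$, this gives in $O(\log^* n)$ rounds a coloring with $O(1)$ colors in which nodes of equal color have distance more than $k$.

\section{Good Label-Sets}\label{sec:good}

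From now on, $\Pi$ is an LCL in edge form that has a deterministic algorithm running in $T(n)=O(\log n)$ rounds. We first make this algorithm independent of the exact number of nodes.

\begin{lemma}\label{lem:small}
For every $N\ge2$, there is an algorithm $\calA_N$ that is not given $n$, runs in $2T(N)+3$ rounds, and solves $\Pi$ on every tree with distinct IDs from $[N]$.
\end{lemma}

\begin{proof}
Let $T=T(N)$. In $2T+3$ rounds, each node learns whether the diameter is at most $2T+2$. If it is, all nodes see the whole tree and output its first valid solution in some fixed order. Otherwise they run the given algorithm with $n:=N$. In this case, every node $v$ has a leaf at distance at least $T+2$. Attaching a path with the unused IDs to this leaf gives an instance with exactly $N$ nodes, in which $v$ and its neighbors have the same radius-$T$ views as before. So the constraint of $v$ is satisfied.
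\end{proof}

The information that nodes pass to each other is a set of acceptable labels.

\begin{definition}[label-sets and propagation]
A \emph{label-set} is a subset of $\Sigma$. Let $e$ be an edge oriented away from a node $v$, and suppose that all other edges of $v$ are oriented towards $v$ and carry label-sets. Then $g(v)$ is the set of labels of $e$ with which the constraint of $v$ can be satisfied, using labels from these sets on the other edges. Assigning $g(v)$ to $e$ is called \emph{propagating} through $v$.
\end{definition}

\begin{definition}[segment]
For a given integer $\ell\ge1$, a \emph{segment} is a path $(v_1,\dots,v_{2\ell})$ together with two further edges, the \emph{end edges} $f_1$ at $v_1$ and $f_2$ at $v_{2\ell}$. All other edges leaving the path are \emph{side edges}. They are oriented towards the path and carry label-sets. For a label $x$ of the \emph{middle edge} $\{v_\ell,v_{\ell+1}\}$, let $L_1(x)$ be the set obtained on $f_1$ by propagating $\{x\}$ through $v_\ell,\dots,v_1$. Let $L_2(x)$ be the set obtained on $f_2$ by propagating $\{x\}$ through $v_{\ell+1},\dots,v_{2\ell}$.
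\end{definition}

The next lemma is all that we need to know about $\Pi$.

\begin{lemma}\label{lem:good}
There are a constant $\ell$ and a family of label-sets, called \emph{good}, with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If all incoming label-sets of a node $v$ are good (there may be none), then $g(v)$ is good.
\item If an edge is given a good label-set for each of its two orientations, then it can be labeled in a way that is allowed by both.
\item If all side edges of a segment carry good label-sets, then there is a label $x$ such that $L_1(x)$ and $L_2(x)$ are both good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=2^{|\Sigma|}$ be the number of label-sets. For an integer $N$, put $\ell=2T(N)+4$ and $M=2\ell\Delta|\Sigma|$. Since $M=O(\log N)$, we can fix $N$ so that $N\ge2M^{2K+1}$. The algorithm $\calA=\calA_N$ runs in fewer than $\ell$ rounds.

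A \emph{gadget} is a tree with distinct IDs from $[N]$ and with one dangling half-edge. It \emph{forces} a label-set $L$ if, whenever this half-edge is joined to another tree so that all IDs are distinct and in $[N]$, algorithm $\calA$ gives the joining edge, oriented out of the gadget, a label in $L$. Let $\calG_s$ be the family of label-sets $L$ such that
\begin{quote}
for every $F\subseteq[N]$ with $|F|\le N/s$, some gadget with at most $s$ nodes and no ID in $F$ forces $L$.
\end{quote}
These families grow with $s$, and at most $K$ of the inclusions $\calG_1\subseteq\calG_M\subseteq\dots\subseteq\calG_{M^{K+1}}$ are strict. Hence $\calG_s=\calG_{Ms}$ for some $s\le M^K$. We call the members of this family good.

Below we assemble trees from single nodes and from gadgets of size at most $s$ that force good sets. Each of these trees has at most $2\ell\Delta s\le Ms$ nodes, and $Ms\le N/(2s)$ by the choice of $N$. Therefore we can make its IDs distinct and avoid any given set $F$ with $|F|\le N/(2s)$. Indeed, if we choose the parts one by one, then $F$ and the IDs of the parts never make up more than $N/s$ IDs.

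(a) Let $|F|\le N/(Ms)$. Take a copy of $v$ and attach to each incoming edge a gadget that forces its label-set, avoiding $F$. Since $\calA$ satisfies the constraint of $v$, the result is a gadget that forces $g(v)$. So $g(v)\in\calG_{Ms}$.

(b) Join two gadgets that force the two sets, and take the output of $\calA$ on the joining edge.

(c) Suppose that for every $x$, one of $L_1(x),L_2(x)$ is not in $\calG_{Ms}$. Let $F_x$ be a set of at most $N/(Ms)$ IDs that witnesses this. The union $F$ of all $F_x$ has size at most $|\Sigma|N/(Ms)\le N/(2s)$. Take a copy of the segment, attach to each side edge a gadget that forces its label-set, and attach a leaf to each end edge, all avoiding $F$. Let $x$ be the label that $\calA$ gives to the middle edge of this tree.

For $i\in\{1,2\}$, deleting the leaf at $f_i$ leaves a gadget. The deleted leaf has distance at least $\ell$ from $v_\ell$ and $v_{\ell+1}$. So, whatever the gadget is joined to, $\calA$ still gives label $x$ to the middle edge. It also labels the side edges from their label-sets and satisfies all constraints. Hence the gadget forces $L_i(x)$. Both gadgets have at most $Ms$ nodes and avoid $F_x$, which contradicts the choice of $F_x$.
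\end{proof}

The constant $\ell$ and the good family are finite objects that do not depend on $n$, so we can build them into our algorithm. We note that the proof only needed $T(n)=n^{o(1)}$.

\section{Algorithm for Problems of Logarithmic Worst-Case Complexity}\label{sec:algo}

We first describe the algorithm as a sequence of local operations and show that they keep the problem solvable (Section~\ref{sec:ops}). We then bound the number of nodes that cannot yet choose an output (Section~\ref{sec:count}). Finally, we schedule the operations in parallel (Section~\ref{sec:dist}). Throughout, $B=\Delta^{6\ell+1}$. A ball of radius $6\ell j$ contains at most $B^j$ nodes.

\subsection{The Decomposition Algorithm}\label{sec:ops}

Every node is \emph{free} until it is \emph{removed}. To \emph{cut} a segment means to choose $x$ as in Lemma~\ref{lem:good}(c) and to give the middle edge the label-set $\{x\}$. This edge is then called a \emph{cut edge}. The \emph{free forest} consists of the free nodes and the uncut edges between them.

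Algorithm~\ref{alg:rake} removes a node $v$ and gives it at most one \emph{parent}. We write $e_v$ for the edge oriented from $v$ to its parent, and $L(e)$ for the current label-set of an edge $e$. Every other edge of $v$ comes from a child or is cut, so $g(v)$ is defined. The \emph{rank} of a node is a counter that triggers a cut after every $2\ell$ nodes of a heavy path.

Algorithm~\ref{alg:compress} cuts a long path of the free forest and rakes both halves. It marks the nodes of its segment as \emph{inner}, which keeps them out of all later segments.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Rake$(v)$}\label{alg:rake}
\KwIn{a free node $v$ with at most one neighbor in the free forest}
remove $v$; if it has such a neighbor, make it the parent of $v$ and set $L(e_v)\gets g(v)$\label{line:remove}\;
$\size(v)\gets1+{}$the sum of the sizes of the children of $v$\;
if $v$ has children, choose one of maximum size as its \emph{heavy child}\;
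$\rank(v)\gets0$ if $v$ is inner or has no children, and $1+\rank(\text{heavy child})$ otherwise\;
\If{$v$ has a parent and $\rank(v)$ is a positive multiple of $2\ell$}{
  let $v_1=v$, and let $v_{k+1}$ be the heavy child of $v_k$ for $k=1,\dots,2\ell$\;
  cut the segment $(v_1,\dots,v_{2\ell})$ with end edges $f_1=e_{v_1}$ and $f_2=e_{v_{2\ell+1}}$\label{line:cut}\;
  recompute $L(e_{v_k})\gets g(v_k)$ for $k=\ell,\dots,1$\label{line:redo}\;
}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Compress$(P)$}\label{alg:compress}
\KwIn{a path $P$ of $6\ell$ free nodes, each of degree $2$ in the free forest}
mark the middle $2\ell$ nodes of $P$ as \emph{inner}\;
cut the segment formed by these nodes, with its end edges on $P$\;
in each half of $P$, call \Rake{} on all $3\ell$ nodes, from the middle outwards\;
\end{algorithm}

A free node is \emph{ready} if it has degree at most $1$ in the free forest, or if it is an endpoint of a valid input path for \Compress. An \emph{operation} consists of a ready node calling \Rake{} on itself or \Compress{} on such a path. In both cases the node is removed. Operations may be performed in any order.

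\begin{lemma}\label{lem:invariant}
The segments that are cut are node-disjoint, and their side edges carry good label-sets. Moreover, the following holds after every call of \Rake.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every edge from a child to a free non-inner node carries a good label-set.
\item Every node $v$ with a parent satisfies $L(e_v)\subseteq g(v)$. Every removed node without a parent can satisfy its constraint with labels from the label-sets of its edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment cut by \Compress{} consists of nodes that this call removes with rank $0$. A segment cut by \Rake{} has the positive ranks $r,r-1,\dots,r-2\ell+1$, where $2\ell$ divides $r$. So the rank of any of its nodes tells which ancestor of that node is $v_1$. Hence the segments are disjoint.

Lines~\ref{line:cut} and~\ref{line:redo} only change edges whose tail is on the segment and whose head is on the segment or free. Thus the label-sets at a removed node stay as they were after line~\ref{line:remove} until this node itself lies on a segment. We prove the remaining claims by induction over time, going through the three kinds of updates.

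\emph{Line~\ref{line:remove} for a non-inner node $v$.} The incoming sets of $v$ are good by (i). If $v$ has a parent, then $g(v)$ is good by Lemma~\ref{lem:good}(a). Otherwise, pick any edge of $v$ and propagate the sets of the other edges to it. By Lemma~\ref{lem:good}(a) and (b), node $v$ can satisfy its constraint.

\emph{The cut in \Compress{} and the removal of the inner nodes.} The side edges are good, since (i) held before the call. Raking the inner nodes puts the good sets $L_1(x)$ and $L_2(x)$ on the two end edges, and each inner node $v$ gets $L(e_v)=g(v)$.

\emph{Lines~\ref{line:cut} and~\ref{line:redo}.} The nodes $v_1,\dots,v_{2\ell}$ are non-inner and lie on no earlier segment. So, just before the cut, all their incoming sets are good, and each of them has $L(e_{v_k})=g(v_k)$. Apply Lemma~\ref{lem:good}(b) to $L_2(x)$ and $L(f_2)$. This gives a labeling that satisfies $v_{\ell+1},\dots,v_{2\ell}$, has $x$ on the middle edge, and respects the label-sets of $f_2$ and of their side edges. Going up from $v_{2\ell}$ to $v_{\ell+1}$, we see that it labels each $e_{v_k}$ from $g(v_k)$. In particular $x\in g(v_{\ell+1})$, so (ii) still holds for $v_{\ell+1}$. Line~\ref{line:redo} restores (ii) for $v_\ell,\dots,v_1$ and puts the good set $L_1(x)$ on $e_v$, as (i) requires.
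\end{proof}

As usual for rake-and-compress, many operations are always available.

\begin{lemma}\label{lem:ready}
If there are $m$ free nodes between two operations, then at least $m/(2B)$ of them are ready.
\end{lemma}

\begin{proof}
Let $R$ be the number of ready nodes. All leaves of the free forest are ready, so this forest has at most $R$ nodes of degree at least $3$. A node of degree $2$ that is not ready is within distance $6\ell$ of a node whose degree is not $2$. Thus at most $2R$ balls of radius $6\ell$ cover all free nodes.
\end{proof}

\subsection{Heavy Paths and Bounding the Number of Waiting Nodes}\label{sec:count}

In this section we consider a moment between two operations. The parent pointers form a rooted forest in which every free node is a root. Only free nodes gain children, so $\size(v)$ is the current size of the subtree of a removed node $v$.

\begin{definition}[waiting and released nodes]
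A node is \emph{waiting} if its root is free and the path to its root contains no cut edge. Otherwise it is \emph{released}.
\end{definition}

A released node stays released, and we will see that it terminates soon. Our goal is to show that few nodes wait when few nodes are free.

\begin{lemma}\label{lem:heavy}
Let $w_0$ be a node with a parent, and let $w_{k+1}$ be the heavy child of $w_k$ for $0\le k<6\ell$. Then the path $(w_0,\dots,w_{6\ell})$ contains a cut edge.
\end{lemma}

\begin{proof}
We claim that $2\ell$ consecutive nodes among $w_0,\dots,w_{5\ell-1}$ are non-inner. This is clear unless one of $w_{3\ell},\dots,w_{5\ell-1}$ is inner. Going up from that node, we meet at most $\ell-1$ further inner nodes, followed by the $2\ell$ non-inner nodes of the same half of its compress path. This proves the claim.

The ranks of these $2\ell$ nodes are consecutive positive integers. So one of them, say $w_k$, has a rank that is a positive multiple of $2\ell$. The call \Rake$(w_k)$ made $\{w_{k+\ell-1},w_{k+\ell}\}$ a cut edge, and $k+\ell<6\ell$.
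\end{proof}

\begin{lemma}\label{lem:waiting}
If there are $m$ free nodes, then for every integer $j\ge0$ the number of waiting nodes is at most
\[
mB^j+n\,(1-1/B)^j .
\]
\end{lemma}

\begin{proof}
At most $mB^j$ waiting nodes have depth at most $6\ell j$. To count the others, pick one of the $n$ nodes uniformly at random, call it $u$, and reveal the walk $u_0,u_1,\dots,u_d=u$ from its root one node at a time. Given that the walk has reached $u_k$, where $k\ge1$, the node $u$ is uniform in the subtree of $u_k$. So, with probability at least $1/\Delta$, the walk ends at $u_k$ or moves to the heavy child of $u_k$.

Starting at $u_1$, divide the walk into blocks of $6\ell$ edges. We say that the walk \emph{escapes} a block if it completes the block and moves to a non-heavy child at least once in it. Whatever happened before the block, this has probability at most $1-\Delta^{-6\ell}\le1-1/B$. If $u$ is waiting and $d>6\ell j$, then the walk completes $j$ blocks and contains no cut edge. By Lemma~\ref{lem:heavy}, it escapes all of them. This has probability at most $(1-1/B)^j$.
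\end{proof}

\subsection{Distributed Implementation and Node-Averaged Complexity}\label{sec:dist}

\subparagraph{Performing operations in parallel.}
Each node stores the label-sets of its edges and the sizes and ranks of its children. An operation started by $v$ involves free nodes within distance $6\ell$ of $v$ in the free forest, and the segments below them that are cut in line~\ref{line:cut}. All these nodes are waiting when the operation starts, since by disjointness a new segment contains no earlier cut edge. So an operation takes $O(1)$ rounds, needs no help from released nodes, and changes no label-set at a released node.

Operations started at distance more than $12\ell$ in the free forest involve disjoint sets of nodes. Performing them simultaneously is therefore the same as performing them in sequence. A \emph{step} is a fixed constant number of rounds in which a set of ready nodes, at pairwise distance more than $12\ell$ in the free forest, perform one operation each.

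\subparagraph{Choosing the output.}
The following rule runs alongside the steps, and it takes an operation into account once its step has ended. A removed node $v$ \emph{decides} as soon as it has no parent, or $e_v$ is cut, or its parent has decided. In the last two cases the label of $e_v$ is already determined and lies in $L(e_v)$. Node $v$ picks labels for its other edges from their label-sets so that its constraint is satisfied. It sends them to its children and terminates.

Only released nodes ever decide, so this rule does not interfere with the operations. The required labels exist by Lemma~\ref{lem:invariant}(ii). The two endpoints of an edge agree on its label, because a cut edge has only one possible label, and on any other edge the child follows the parent. Hence the output solves $\Pi$.

\begin{lemma}\label{lem:time}
A node that is released after $k$ steps terminates within $O(k)$ rounds from the start of the first step.
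\end{lemma}

\begin{proof}
The node or one of its ancestors is removed and has no parent or a cut parent edge. This ancestor decides by the end of step $k$, and decisions travel down by one edge per round. It remains to bound the length of the path to this ancestor. A parent is never removed before its child, and nodes removed by different operations of one step are not adjacent. So each step contributes nodes of at most one operation to the path, and hence at most $3\ell$ nodes. The path thus has at most $3\ell k$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $O(\log^* n)$ rounds, compute a coloring with $O(1)$ colors in which nodes of equal color have distance more than $12\ell$. Then repeat the following \emph{iteration}: for each color, perform one step with all ready nodes of that color.

If $v$ is ready at the start of an iteration, then some node within distance $6\ell$ of $v$ is removed during the iteration. Indeed, if this has not happened by the turn of $v$, then $v$ is still ready and removes itself. Each removed node accounts for at most $B$ such nodes $v$. By Lemma~\ref{lem:ready}, at most $\rho^in$ nodes are free after $i$ iterations, where $\rho=1-1/(2B^2)$.

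Let $W_i$ be the number of waiting nodes after $i$ iterations. Fix a constant $\varepsilon>0$ with $\rho B^{\varepsilon}<1$. Lemma~\ref{lem:waiting} with $j=\lfloor\varepsilon i\rfloor$ gives
\begin{equation}\label{eq:sum}
\sum_{i\ge0}W_i\;\le\;n\sum_{i\ge0}\Bigl((\rho B^{\varepsilon})^i+(1-1/B)^{\lfloor\varepsilon i\rfloor}\Bigr)\;=\;O(n).
\end{equation}
If $v$ is released in iteration $i(v)$, then $T_v=O(\log^* n+i(v))$ by Lemma~\ref{lem:time}. Since $\sum_v i(v)=\sum_{i\ge0}W_i$, the average of the $T_v$ is $O(\log^* n)$.
\end{proof}

No node is free after $O(\log n)$ iterations, so by Lemma~\ref{lem:time} the worst-case complexity is $O(\log n)$.

\section{Constant Node-Averaged Complexity with Randomization}\label{sec:rand}

The coloring was only used to select the nodes that act in a step.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We skip the coloring and let an iteration consist of a single step. Every ready node flips a fair coin. It performs an operation if it gets heads and no other ready node within distance $12\ell$ in the free forest does. This happens with probability at least $2^{-B^2}$. By Lemma~\ref{lem:ready}, the expected number of free nodes after $i$ iterations is at most $\rho^in$, now with $\rho=1-2^{-B^2}/(2B)$. The bound of Lemma~\ref{lem:waiting} is linear in $m$, so \eqref{eq:sum} holds in expectation, with $\varepsilon$ chosen for this $\rho$. Lemma~\ref{lem:time} then gives $\sum_v\mathbb{E}[T_v]=O(n)$. The output is always correct.
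\end{proof}

\section{Open Questions}\label{sec:open}

The degree bound is essential in Lemma~\ref{lem:waiting}, since a heavy child may hold only about a $1/\Delta$ fraction of a subtree. Schmid~\cite{Sch26} showed that the polynomial worst-case gaps survive on trees of unbounded degree for the class of locally finite labelings.

\begin{oq}
On trees of unbounded degree, which node-averaged complexities occur among locally finite labelings of worst-case complexity $O(\log n)$?
\end{oq}

\appendix

\section{Other Ways to Define LCLs}\label{app:forms}

\subparagraph{Standard LCLs.}
A standard LCL has inputs and outputs on half-edges, a constant radius $r$, and a finite list of allowed labeled radius-$r$ neighborhoods. (Labels on nodes can be written on all half-edges of the node.) The following reduction is well known; see~\cite{BCMOS21}. We include a proof to show that it preserves termination times.

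\begin{lemma}\label{lem:form}
For every standard LCL $\Pi$ on trees, there is an LCL $\Pi'$ in edge form such that a solution of $\Pi$ can be turned into one of $\Pi'$ in $O(1)$ rounds, and a solution of $\Pi'$ can be turned into one of $\Pi$ without communication.
\end{lemma}

\begin{proof}
Consider a tree with inputs and outputs. For adjacent nodes $u$ and $v$, let $\sigma(u,v)$ be the side of the edge $\{u,v\}$ that contains $u$, rooted at $u$ and truncated at depth $r$. It includes all labeled half-edges of its nodes, and the half-edge from $u$ towards $v$ is marked. Up to isomorphism, there are finitely many such objects.

In $\Pi'$, node $u$ outputs such an object $\tau(u,v)$ on its half-edge towards $v$. Let $o(u,v)$ be the output label on the marked half-edge of $\tau(u,v)$. To check its constraint, $u$ takes a copy of itself with its true inputs and the outputs $o(u,\cdot)$, and attaches $\tau(w,u)$ to the half-edge towards each neighbor $w$. It requires two things of the resulting tree. First, the radius-$r$ neighborhood of $u$ is allowed by $\Pi$. Second, for each neighbor $v$, dropping $\tau(v,u)$ and truncating at depth $r$ gives $\tau(u,v)$.

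Given a solution of $\Pi$, the nodes solve $\Pi'$ in $O(r)$ rounds by taking $\tau=\sigma$. Conversely, let $\tau$ solve $\Pi'$, and define $\sigma$ from the outputs $o$. By the second requirement and induction on $d\le r$, each $\tau(u,v)$ agrees with $\sigma(u,v)$ up to depth $d$. The first requirement then says that $o$ solves $\Pi$. Each node reads its part of $o$ from its own output.
\end{proof}

So $\Pi'$ inherits the $O(\log n)$ worst-case bound from $\Pi$, and $\Pi$ inherits every node-averaged bound from $\Pi'$.

\subparagraph{The black-white formalism.}
The problems in the black-white formalism of~\cite{BBKOS23} are already in edge form, but they come with a promise: the tree is properly $2$-colored, and the two halves of an edge have the same input. Our proofs cover them as well. The promise only matters where we build trees, in Lemmas~\ref{lem:small} and~\ref{lem:good}. To respect it, tag each label-set with the input of its edge and the color of its tail, require gadgets to match the tag, and give the added paths and leaves consistent colors and inputs. This only multiplies $K$ by a constant.

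\end{document}
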